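\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Iterated multiple points of arbitrary maps]{Iterated multiple points of arbitrary maps: a closed formula, singular sources and Murphy's law}
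\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula and explicit equations for Kleiman's iterated multiple point spaces of any map between complex spaces. We show that the quotient formula of Nu\~no-Ballesteros and Pe\~nafort Sanchis always holds up to an ideal of square zero, and that it is exact for all maps with source $X$ if and only if $X$ is smooth. We also prove a form of Murphy's law for the multiple point spaces of stable maps of corank three.
\end{abstract}

\maketitle

\section*{Introduction}

A multiple point space of a map $f\colon X\to Y$ parametrises tuples of points in a fiber of $f$, together with some of their degenerations. Such spaces are used to derive enumerative formulas \cite{Kleiman,Ran} and to study stability and finite determinacy \cite{MararMond,MN}. Kleiman's construction \cite{Kleiman} applies to every map. One sets $K_0=Y$, $K_1=X$ and
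\[
K_r=\Res_{\Delta K_{r-1}}(K_{r-1}\times_{K_{r-2}}K_{r-1}),
\]
where $\Res$ is the residual space and $K_r\to K_{r-1}$ comes from the first projection. The spaces $K_r$ embed in the \emph{universal spaces} $B_r=B_r(X)$, which are those of the constant map $X\to *$.

Equations for $K_r$ are known in less generality. For corank one maps between manifolds they are the divided differences of Marar and Mond \cite{MararMond}, and the corank one theory extends to sources with isolated complete intersection singularities \cite{GN}. Double points of maps between manifolds were described by Ronga \cite{Ronga}. The most general result we know of is due to Nu\~no-Ballesteros and Pe\~nafort Sanchis \cite[Theorem 4.1]{NP}: if $X$ and $Y$ are manifolds, then
\begin{equation}\tag{$Q$}\label{Q}
K_r=b^{-1}(K_{r-1}\times_{K_{r-2}}K_{r-1}):E,
\end{equation}
where $b\colon B_r\to B_{r-1}\times_{B_{r-2}}B_{r-1}$ is the structure map, $E$ is the preimage of the diagonal, and the colon denotes the quotient of ideals. This recursion gives local equations in any corank. Its proof is a reduction to submersions between manifolds.

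In this paper we remove both the smoothness hypotheses and the recursion. For every complex space $X$ we construct a finite flat map $\pi\colon Z_r\to B_r$ of degree $r$ and a map $\zeta\colon Z_r\to X$. Our main result, Theorem \ref{thmClosed}, says that for every map $f\colon X\to Y$,
\[
K_r=\{z\in B_r\mid f\circ\zeta\text{ is constant on }\pi^{-1}(z)\},
\]
as complex spaces. For $Y\subseteq\C^p$, this exhibits $K_r$ as the zero locus of a section, linear in $f$, of a vector bundle of rank $(r-1)p$ on $B_r$. In Section \ref{secEquations} we deduce explicit equations for arbitrary source and target.

Theorem \ref{thmQuotient} settles what happens to \eqref{Q} itself. The formula holds for every map, provided that it is read in $B_r(M)$ for a manifold $M$ containing $X$. When it is read in $B_r(X)$, the two sides differ at most by an ideal of square zero, so they always have the same points. This error cannot be removed: \eqref{Q} holds in $B_r(X)$ for all $f$ and $r$ if and only if $X$ is a manifold.

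Section \ref{secMurphy} shows that the equations admit essentially arbitrary singularities, even for stable maps. It is proved in \cite{NP} that, for finite maps with points of corank $\ge2$, the space $K_r$ has excess dimension when $r$ is large. Theorem \ref{thmMurphy} shows that every singularity defined over $\mathbb Q$ occurs on $K_r$, up to a smooth factor and a zero-dimensional complete intersection factor. The map can be taken to be a stable germ $(\C^n,0)\to(\C^{n+\ell},0)$ of corank three, with $\ell\ge0$ prescribed.

Several ingredients come from earlier work. The description of iterated blowups by sequences of sections is due to Harbourne \cite{Harbourne}; see also \cite{KP}. Bundles on iterated blowups of smooth varieties, whose sections detect contact conditions, appear in work of Ran \cite{Ran}, Vainsencher \cite{Vainsencher} and Liu \cite{Liu}. Our sheaf $\pi_*\cO_{Z_r}$ plays their role, but its construction needs no smoothness. Section \ref{secMurphy} rests on Mn\"ev--Sturmfels universality \cite{LV} and on Vakil's idea of encoding a configuration by curves on a blown up plane \cite{Vakil}. The proofs of four technical lemmas are collected in Appendix \ref{appendix}.

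\section{Preliminaries}

\subsection*{Terminology}
Complex spaces are Hausdorff and need not be reduced. Subspaces are closed, and $\cI_Z$ is the ideal sheaf of $Z$. We write $Z:W=V(\cI_Z:\cI_W)$. A map is \emph{smooth} if it is locally a projection $T\times\C^m\to T$. A \emph{fat point} is a space $\Spec R$, with $R$ a finite-dimensional local $\C$-algebra. The \emph{corank} of a map between manifolds at $x$ is $\dim\ker df_x$.

\subsection*{Residual spaces along a section}
Let $\sigma$ be a section of a map $F\to T$. We identify it with its image, a subspace of $F$ with ideal $\cI$. The \emph{residual space} is
\[
\rho\colon\Res_\sigma F=\Proj_F S(\cI)\longrightarrow F,
\]
where $S$ is the symmetric algebra. It represents the invertible quotients of $\cI$, and we write $\psi\colon\rho^*\cI\to\cO(1)$ for the universal one. The following facts are essentially in \cite[Section 2]{Kleiman}.

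\begin{lem}\label{lemRes}
With this notation, the following hold:
\begin{enumerate}
\item $\cI$, $\Res_\sigma F$ and $\psi$ commute with any base change $T'\to T$.
\item There is a unique $\lambda\colon\cO(1)\to\cO$ such that $\lambda(\psi(h))=h\circ\rho$ for all $h\in\cI$. Its zero locus is $\rho^{-1}(\sigma)$.
\item If $\sigma\subseteq F'\subseteq F$, then $\Res_\sigma F'$ is the zero locus of $\psi(\cI_{F'})$ in $\Res_\sigma F$. Hence $\cI_{\rho^{-1}(F')}=\cI_{\rho^{-1}(\sigma)}\,\cI_{\Res_\sigma F'}$.
\item If $F\to T$ is smooth, then $\Res_\sigma F$ is the blowup along $\sigma$, it is smooth over $T$, and $\lambda$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) holds because $\cO_F/\cI$ is flat over $T$. For (2), suppose that $\psi(h_0)$ generates $\cO(1)$ near a point, and write $\psi(h)=c\,\psi(h_0)$. The equality $h\psi(h_0)=h_0\psi(h)$ gives $h\circ\rho=c\,(h_0\circ\rho)$. So we can, and must, set $\lambda(\psi(h_0))=h_0\circ\rho$.

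The zero locus in (3) represents the invertible quotients of $\cI/\cI_{F'}$, and it lies over $F'$ by (2). Therefore it is $\Res_\sigma F'$. In (4) we may assume that $F=T\times\C^m$ and $\sigma=T\times\{0\}$. By (1), the claim reduces to the usual description of the blowup of $\C^m$ at the origin.
\end{proof}

In local arguments we trivialise $\cO(1)$ and regard $\lambda$ as a function.

\subsection*{Clusters}
\begin{definition}
A \emph{cluster} of length $r$ on $F\to T$ is a sequence $(\sigma_1,\dots,\sigma_r)$, where $\sigma_i$ is a section of $F_{i-1}\to T$, with $F_0=F$ and $F_i=\Res_{\sigma_i}F_{i-1}$. The cluster \emph{lies on} a subspace $F'\subseteq F$ if, successively, each $\sigma_i$ is contained in $F'_{i-1}\subseteq F_{i-1}$.
\end{definition}

The clusters on $F$ which lie on $F'$ are just the clusters on $F'\to T$.

\begin{prop}\label{propPoints}
Let $f\colon X\to Y$ be a map of complex spaces. To give a map $T\to K_r$ is to give a map $T\to Y$ and a cluster of length $r$ on $F=T\times_YX\to T$. Moreover, $T\times_{K_r}K_{r+1}=F_r$.
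\end{prop}
\begin{proof}
The case $r=0$ is trivial. Assume the result for $r-1$. The lifts to $K_r$ of a map $T\to K_{r-1}$ are the sections $\sigma_r$ of $T\times_{K_{r-1}}K_r=F_{r-1}$. Under such a lift, the first projection $K_r\times_{K_{r-1}}K_r\to K_r$ and its diagonal section pull back to $F_{r-1}\to T$ and $\sigma_r$. Now apply Lemma \ref{lemRes}(1).
\end{proof}

If $X$ is a subspace of $M$, then $T\times_YX$ is a subspace of $T\times M$. This gives the canonical embedding $K_r\hookrightarrow B_r(M)$ of \cite{NP}. A cluster on $T\times M$, with first point $x\colon T\to M$, defines a map to $K_r$ if and only if $x$ factors through $X$ and the cluster lies on $T\times_YX$. Here the fibered product is formed with $f\circ x$.

\section{A closed formula for $K_r$}

We replace a cluster by a finite space which imposes the same conditions on subspaces. In general this space maps to $F$ without being embedded in it.

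\begin{prop}\label{propZ}
To every cluster of length $r$ on $F\to T$ one can associate a map $\zeta\colon Z\to F$, compatibly with base change, such that:
\begin{enumerate}
\item the composite $\pi\colon Z\to T$ is finite and flat of degree $r$;
\item the cluster lies on a subspace $F'\subseteq F$ if and only if $\zeta$ factors through $F'$.
\end{enumerate}
\end{prop}
\begin{proof}
For $r=0$ take $Z=\emptyset$. Let $r\ge1$, and let $\zeta'\colon Z'\to F_1$ be associated to the cluster $(\sigma_2,\dots,\sigma_r)$ on $F_1$. The composite $\phi\colon Z'\to F$ is finite, because $Z'$ is finite over $T$. Thus $\cL=\phi_*\zeta'^*\cO(1)$ is a coherent $\cO_F$-module. If $\cI$ is the ideal of $\sigma_1$, Lemma \ref{lemRes} gives maps
\[
\cI\xrightarrow{\ \psi\ }\cL\xrightarrow{\ \lambda\ }\phi_*\cO_{Z'},\qquad \lambda(\psi(h))=h\circ\phi .
\]
Define a product on $\cO_F\oplus\cL$ by
\[
(g,l)(g',l')=\big(gg',\ gl'+g'l+\lambda(l)l'\big).
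\]
It is associative because $\lambda$ is $\phi_*\cO_{Z'}$-linear. It is commutative because $\zeta'^*\cO(1)$ is invertible, so that $\lambda(l)l'=\lambda(l')l$. For $h\in\cI$ we have
\[
(h,-\psi(h))(g,l)=(hg,\ hl-g\psi(h)-hl)=(hg,-\psi(hg)).
\]
Hence the elements $(h,-\psi(h))$ form an ideal. Let $\cB$ be the quotient, and let $\zeta\colon Z\to F$ be the analytic spectrum of this coherent $\cO_F$-algebra. The construction commutes with base change, since $\cI$, $\psi$, finite direct images and cokernels do.

There is an exact sequence
\[
0\to\cL\to\cB\to\cO_F/\cI\to0 .
\]
So the support of $\cB$ is finite over $T$, and $\pi$ is finite. Writing $\pi'\colon Z'\to T$, we obtain
\begin{equation}\label{eqSplit}
\pi_*\cO_Z=\cO_T\oplus\pi'_*\zeta'^*\cO(1),\qquad g\circ\zeta=\big(g(\sigma_1),\ \psi(g-g(\sigma_1))\big),
\end{equation}
for any function $g$ defined near $\zeta(Z)$. The second summand is locally free of rank $r-1$, which proves (1).

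The kernel of $\cO_F\to\cB$ is the kernel of $\psi\colon\cI\to\cL$. Therefore $\zeta$ factors through $F'$ if and only if $\cI_{F'}\subseteq\cI$ and $\psi(\cI_{F'})$ vanishes on $Z'$. By Lemma \ref{lemRes}(3), this means that $\sigma_1\subseteq F'$ and that $\zeta'$ factors through $F'_1$. Item (2) follows by induction.
\end{proof}

\begin{ex}
Let $T$ be a point. For a cluster of $r$ distinct points of $F$, the space $Z$ is their union. For a point $x$ followed by distinct tangent directions $[u_2],\dots,[u_r]$ at $x$, we get
\[
\cO_Z=\C[t_2,\dots,t_r]/(t_2,\dots,t_r)^2,\qquad g\circ\zeta=g(x)+\textstyle\sum_i dg_x(u_i)\,t_i .
\]
Here $\zeta$ is an embedding only if the $u_i$ are linearly independent.
\end{ex}

Apply Proposition \ref{propZ} to the universal cluster on $B_r\times X\to B_r$. We obtain maps
\[
B_r\xleftarrow{\ \pi\ }Z_r\xrightarrow{\ \zeta\ }X
\]
and a locally free algebra $\cA_r=\pi_*\cO_{Z_r}$ of rank $r$. By \eqref{eqSplit}, the quotient $\cA_r/\cO_{B_r}$ is locally free of rank $r-1$. Let $x\colon B_r\to X$ be the first point.

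\begin{thm}\label{thmClosed}
Let $f\colon X\to Y$ be any map of complex spaces, and let $r\ge1$. A map $T\to B_r$ factors through $K_r$ if and only if
\[
f\circ\zeta=f\circ x\circ\pi\quad\text{on }\ T\times_{B_r}Z_r .
\]
In particular, if $Y$ is a subspace of an open subset of $\C^p$, then $K_r$ is the zero locus of the section $[f\circ\zeta]$ of $(\cA_r/\cO_{B_r})^{\oplus p}$.
\end{thm}
\begin{proof}
By Proposition \ref{propPoints}, the map factors through $K_r$ if and only if the corresponding cluster lies on $T\times_YX\subseteq T\times X$. By Proposition \ref{propZ}, this happens if and only if $T\times_{B_r}Z_r\to T\times X$ factors through $T\times_YX$, which is the stated equality. For the last claim, \eqref{eqSplit} shows that the class of $f_j\circ\zeta$ vanishes over $T$ if and only if $f_j\circ\zeta=f_j\circ x\circ\pi$ there.
\end{proof}

\begin{rem}
If $z\in K_r$, then $f\circ\zeta$ maps $\pi^{-1}(z)$ to one point $y$. Since $\pi$ is finite, the second statement applies near $z$ for any $Y$, with $p$ the embedding dimension of $Y$ at $y$. The proofs in this section also apply to separated schemes over an arbitrary base.
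\end{rem}

\section{Equations for arbitrary source and target}\label{secEquations}

A point of $K_r$ lies over finitely many points of a fiber of $f$. After restricting to disjoint neighborhoods of these points, we may assume that
\[
X=V(g_1,\dots,g_c)\subseteq U,\qquad U\subseteq\C^m\text{ open},
\]
that $Y$ is embedded in an open subset of $\C^p$, and that $f$ is the restriction of a map $(f_1,\dots,f_p)\colon U\to\C^p$.

We use the atlas of $B_r(\C^m)$ from \cite[Section 5]{NP}. Each chart has coordinates $\gamma_0=x$ and $\gamma_i=(\lambda_i,a_i)\in\C\times\C^{m-1}$, for $1\le i\le r-1$. The $i$th blowup has center $\gamma_{i-1}$. It is described by the affine chart
\[
\gamma\longmapsto\gamma_{i-1}+\nu_i(\gamma),\qquad \nu_i(\lambda,a)=\lambda\,\Lambda_i(1,a),
\]
where $\Lambda_i$ is a linear automorphism of $\C^m$, and all later points of the cluster lie over this affine chart. The generalised divided differences of a function $h$, introduced in \cite{NP}, are $h[\gamma_0]=h(\gamma_0)$ and
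\[
h[\gamma_0,\dots,\gamma_i]=\frac{h[\gamma_0,\dots,\gamma_{i-2},\gamma_{i-1}+\nu_i(\gamma_i)]-h[\gamma_0,\dots,\gamma_{i-1}]}{\lambda_i}.
\]

\begin{thm}\label{thmEquations}
The space $K_r$ is the zero locus in $B_r(U)$ of the section $(g\circ\zeta,[f\circ\zeta])$ of $\cA_r^{\oplus c}\oplus(\cA_r/\cO)^{\oplus p}$. In each chart, its ideal is generated by the $rc+(r-1)p$ functions
\[
g_k[\gamma_0,\dots,\gamma_i]\quad(0\le i<r),\qquad f_j[\gamma_0,\dots,\gamma_i]\quad(1\le i<r).
\]
\end{thm}
\begin{proof}
By Proposition \ref{propZ}, $B_r(X)$ is the zero locus of $g\circ\zeta$ in $B_r(U)$. For a map $T\to B_r(X)$, the subspace $T\times_YX$ of $T\times U$ is defined by the $g_k$ and the $f_j-f_j(x)$. A second application of Proposition \ref{propZ} proves the first claim.

On the affine chart of the first blowup, trivialise $\cO(1)$ so that the map $\lambda$ is the coordinate $\lambda$. Then \eqref{eqSplit} becomes $\pi_*\cO_Z=\cO\oplus\pi'_*\cO_{Z'}$. The components of $h\circ\zeta$ are $h[\gamma_0]$ and the pullback to $Z'$ of the function $\gamma\mapsto h[\gamma_0,\gamma]$. By induction, $\cA_r$ has a basis in which the coordinates of $h\circ\zeta$ are the $h[\gamma_0,\dots,\gamma_i]$, and whose first element is $1$.
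\end{proof}

\begin{cor}
Let $X$ be a local complete intersection of pure dimension $n$, and let $Y$ be a manifold of dimension $p$. Then $\dim_zK_r\ge rn-(r-1)p$ for every $z\in K_r$. Where equality holds, $K_r$ is a local complete intersection.
\end{cor}
\begin{proof}
Take $c=m-n$, and recall that $B_r(U)$ is a manifold of dimension $rm$.
\end{proof}

\section{The range of the quotient formula}

Let $f\colon X\to Y$ be any map, and let $X$ be a subspace of a complex space $M$, possibly $M=X$. In this section $B_r=B_r(M)$. For $r\ge2$ we put $E=b^{-1}(\Delta B_{r-1})$ and
\[
Q_r=b^{-1}(K_{r-1}\times_{K_{r-2}}K_{r-1}):E .
\]

\begin{lem}\label{lemAnn}
On the double point space of any map, $(\Ann\lambda)^2=0$.
\end{lem}
\begin{proof}
See Appendix \ref{appendix}.
\end{proof}

\begin{thm}\label{thmQuotient}
The spaces $Q_r$ satisfy the following:
\begin{enumerate}
\item $Q_r$ is a subspace of $K_r$, defined by an ideal of square zero. In particular, the two spaces have the same points, and they agree where $K_r$ is reduced.
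\item If $M$ is a manifold, then $Q_r=K_r$.
\item Let $M=X$. Then $Q_2=K_2$ for all $f$ if and only if $E$ is a Cartier divisor in $B_2$.
\item Let $M=X$ and $r\ge3$. If $X$ is singular and has at least $r-1$ points, then $Q_r\ne K_r$ for some finite map $f$.
\end{enumerate}
Consequently, \eqref{Q} holds in $B_r(X)$ for all $f$ and $r$ if and only if $X$ is a manifold.
\end{thm}
\begin{proof}
{\bf Step 1:} We compute $Q_r$ and prove (1), (2) and (3). Consider the spaces
\[
F=K_{r-1}\times_{K_{r-2}}K_{r-1}\ \subseteq\ N=K_{r-1}\times_{B_{r-2}}B_{r-1}
\]
over $K_{r-1}$, with the diagonal section $\sigma$. By Lemma \ref{lemRes}(1),
\[
P:=b^{-1}(N)=K_{r-1}\times_{B_{r-1}}B_r=\Res_\sigma N .
\]
Let $\cK$ be the ideal of $K_r=\Res_\sigma F$ in $P$. By Lemma \ref{lemRes}, the ideals of $E\cap P$ and $b^{-1}(F)$ in $P$ are $(\lambda)$ and $\lambda\cK$. Since $b^{-1}(F)\subseteq P$, the quotient may be computed in $P$. Hence $Q_r$ is defined in $P$ by
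\begin{equation}\label{eqDefect}
\lambda\cK:\lambda=\cK+\Ann_{\cO_P}\lambda .
\end{equation}
Item (1) follows from Lemma \ref{lemAnn}, because $K_r$ is the double point space of $K_{r-1}\to K_{r-2}$. If $M$ is a manifold, then Lemma \ref{lemRes}(4) shows inductively that all maps $B_j\to B_{j-1}$ are smooth. So $N\to K_{r-1}$ is smooth and $\Ann_{\cO_P}\lambda=0$, which gives (2). If $M=X$ and $r=2$, then $P=B_2$ for every $f$, and $\cK=0$ for the constant map. This gives (3).

{\bf Step 2:} Given a finite subspace $S\subseteq X$, we construct a finite map $f$ with $K_j=B_j(S)$ for all $j\ge2$.

Let $f\colon X\to Y$ collapse $S$ to a point, the functions on $Y$ being the functions on $X$ which are constant on $S$. To see that $Y$ is a complex space, take generators of $\cI_S$ near $S$. After shrinking, they define a finite map $\kappa$ to a ball, and $Y$ is locally the analytic spectrum of the subalgebra $\cO+\m_0\,\kappa_*\cO_X$ of $\kappa_*\cO_X$.

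Clearly $B_j(S)\subseteq K_j$. Let $z\in K_j$. Since $f$ is an isomorphism away from $S$, all points of $z$ lie over $S$. A cluster of length $j\ge2$ does not lie on a reduced point. So, by Proposition \ref{propZ}, there is a function $h$ near $S$ such that the section $[h\circ\zeta]$ of $\cA_j/\cO$ does not vanish at $z$. Let $k$ be a section of $\cI_S$ near $S$. Both $k$ and $kh$ come from $Y$. By Theorem \ref{thmClosed}, on the germ $(K_j,z)$ we have $k\circ\zeta=k(x)$ and $k(x)[h\circ\zeta]=0$. It follows that $k(x)=0$, and so $k\circ\zeta=0$. Therefore $(K_j,z)\subseteq B_j(S)$.

{\bf Step 3:} We prove (4). Embed the germ of $X$ at a singular point minimally in $(\C^m,0)$. Let $g$ be a nonzero element of its ideal of least order $d$, so that $d\ge2$. Choose linear coordinates such that $g$ has order $d$ on the first axis $L$. Near the origin,
\[
S_0:=X\cap L=V(x_1^d,x_2,\dots,x_m).
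\]
Let $S$ be the union of $S_0$ and $r-2$ other reduced points $w_1,\dots,w_{r-2}$, and take $f$ as in Step 2. Let $z$ be the cluster formed by $w_1,\dots,w_{r-2}$, the origin and the direction of $L$. Near $z$, the map $B_r\to B_{r-1}$ is $X^{r-2}\times B_2(X)\to X^{r-2}\times X$. Since $r-1\ge2$, Step 2 gives local identifications
\[
P=S_0\times_XB_2(X),\qquad K_r=B_2(S_0).
\]

Use the chart $x'=x+\lambda u$ of $B_2(\C^m)$, where $u=(1,a)$, and write
\[
g(x+\lambda u)=g(x)+\lambda\,dg_x(u)+\lambda^2\tilde g(x,\lambda,u).
\]
On $B_2(X)$ we have $dg_x(u)+\lambda\tilde g=0$. The function $x_1\,dg_x(u)$ has order at least $d$ in $x$, so it vanishes on $P$. Hence $x_1\tilde g\in\Ann_{\cO_P}\lambda$.

On the other hand, $B_2(S_0)$ is defined in the $(x_1,\lambda)$-plane $B_2(L)$ by the homogeneous ideal
\[
\Big(x_1^d,\ \frac{(x_1+\lambda)^d-x_1^d}{\lambda}\Big).
\]
The part of degree $d-1$ of this ideal is spanned by the second generator, which is not divisible by $x_1$. The part of degree $d-1$ of $x_1\tilde g$ on $B_2(L)$ is a nonzero multiple of
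\[
x_1\,\frac{(x_1+\lambda)^d-x_1^d-d\lambda x_1^{d-1}}{\lambda^2}\ne0 .
\]
Thus $x_1\tilde g\notin\cK$, and $Q_r\ne K_r$ by \eqref{eqDefect}.

The last claim follows from (2) and from (4) with $r=3$, unless $X$ is a single nonreduced point. In that case $B_2\ne\emptyset$ and $\lambda$ is nilpotent, so (3) applies.
\end{proof}

\begin{ex}
Let $X=V(xy)\subseteq\C^2$. In the chart $(x',y')=(x+\lambda,y+\lambda a)$, the space $B_2(X)$ is given by $xy=y+ax+a\lambda=0$. Here $\lambda$ is not a zero divisor, and by symmetry \eqref{Q} holds for $r=2$ and all $f$. Now collapse the union of $S_0=V(y-x,x^2)$ and one more point. Near $a=1$, the space $P$ for $r=3$ is given by $y=x$, $x^2=0$ and $\lambda=-x(1+a)/a$, so that $\Ann\lambda=(x)$. There $K_3\cong\Spec\C[x]/(x^2)$, while $Q_3$ is a reduced point.
\end{ex}

\section{Pathologies of stable maps}\label{secMurphy}

For stable germs $(\C^n,0)\to(\C^p,0)$ of corank one, with $n<p$, all $K_r$ are smooth \cite{MararMond}. In corank three we have the opposite situation.

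\begin{thm}\label{thmMurphy}
Let $W$ be the germ, at any point, of a complex space defined by polynomials with rational coefficients, and let $\ell\ge0$. There is a stable germ $f\colon(\C^n,0)\to(\C^{n+\ell},0)$ of corank three with the following property. For every large $r$, there is a point $z\in K_r$ over $(0,\dots,0)$ such that
\[
(K_r,z)\cong W\times A\times(\C^c,0),
\]
for some zero-dimensional complete intersection $A$ and some $c\ge0$.
\end{thm}

We will choose a cluster so long that deforming it forces a given plane configuration of lines to deform with it. The next three lemmas are proved in Appendix \ref{appendix}. In all of them, $T=\Spec R$ is a fat point.

\begin{lem}\label{lemTransform}
Let $N_0\to T$ be smooth, of relative dimension $m\ge1$, and take a cluster of length $s$ on it. Let $E_i\subseteq N_s$ be the preimage of $\sigma_i$, and let $D=\sum E_i$. The cluster lies on $F_0\subseteq N_0$ if and only if $\cI_{F_0}\cO_{N_s}\subseteq\cO(-D)$. In that case, $\cI_{F_0}\cO_{N_s}=\cI_{F_s}(-D)$.
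\end{lem}

Let $(\lambda,a)\in\C\times\C^{m-1}$ be local coordinates, and let $\Gamma=V(a,\lambda^e)$. The \emph{chain} of $\Gamma$ is the unique cluster of length $e$ which lies on the axis $a=0$ and has all its points over the origin.

\begin{lem}\label{lemChain}
The clusters on $T\times\C^m$ which deform the chain of $\Gamma$ correspond naturally to the pairs $(t,\varphi)$, where $t_1,\dots,t_e\in\m_R$ and $\varphi_1,\dots,\varphi_{m-1}\in\m_R[\lambda]$ have degree less than $e$. Such a cluster lies on a subspace if and only if the subspace contains
\[
\Gamma_T=V\big(a-\varphi(\lambda),\ \textstyle\prod_i(\lambda-t_i)\big).
\]
\end{lem}

\begin{lem}\label{lemFlat}
Let $N_T\to T$ be smooth, let $\cE_T$ be a locally free sheaf on $N_T$, and let $h\colon\cE_T\to\cO_{N_T}$ have cokernel $\cO_{F_T}$. Let $g\colon\cE\to\cO_N$ be its restriction to the special fiber, with kernel $\cR$ and cokernel $\cO_F$. Suppose that $F_T$ contains a subspace $\Gamma_T$, flat over $T$, with special fiber $\Gamma$. If
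\[
\Hom(\cR,\cO_F)\to\Hom(\cR,\cO_\Gamma)
\]
is injective, then $F_T$ is flat over $T$.
\end{lem}

\subsection*{The configuration}
We use the universality theorem of Lee and Vakil \cite[Theorem 1.3]{LV} in the following form. There are distinct points $P_2,\dots,P_s$ and distinct lines $L_j$ in $\PP^2$, such that any two of the lines meet at some $P_i$, and such that the germ $H$ of the space of deformations preserving the incidences satisfies
\begin{equation}\label{eqMnev}
H\times(\C^{c_1},0)\cong W\times(\C^{c_2},0)
\end{equation}
for some $c_1,c_2$. In \cite{LV} four of the points are fixed. Releasing them only adds the smooth factor $\mathrm{PGL}_3$. Points lying on none of the lines also contribute smooth factors, so we assume that there are none.

Blow up the origin of $\C^3$, identify the exceptional divisor with $\PP^2$, and blow up $P_2,\dots,P_s$. This is a cluster $z'$ of length $s$. Let $\beta\colon N\to\C^3$ be the composite, regarded as a germ along $\beta^{-1}(0)$, and let $E_i$ and $D$ be as in Lemma \ref{lemTransform}. The strict transforms $C_j$ of the lines are disjoint. Their union is a smooth curve $C\subseteq N$.

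\subsection*{The map}
For large $k$, the divisor $-(kE_1+E_2+\dots+E_s)$ is $\beta$-ample. Taking a large multiple, we find $G=\sum m_iE_i$, with all $m_i\ge2$, such that $\cI_C(-G)$ is generated by its sections and
\begin{equation}\label{eqVanishing}
H^1(N,\cI_C(-G))=0 .
\end{equation}
The sections form an $\m$-primary ideal $I\subseteq\m^2$ of $\cO_3=\cO_{\C^3,0}$.

Three general linear combinations $g_1,g_2,g_3$ of polynomial generators of $I$ generate $\cI_C(-G)$. Indeed, at a point of the surface $\beta^{-1}(0)\setminus C$ the sheaf has a fiber of dimension one, and the triples that fail to generate have codimension three. At a point of the curve $C$ the fiber has dimension two, and they have codimension two. In particular, the ideal $(g_1,g_2,g_3)$ is $\m$-primary.

Let $q=3+\ell$ and $g=(g_1,g_2,g_3,0,\dots,0)\colon\C^3\to\C^q$. Let $V$ be the space of polynomials of degree at most $d$, with $d$ so large that $g\in V^q$ and
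\begin{equation}\label{eqV}
\cO_3=V+(g_1,g_2,g_3).
\end{equation}
We define $f$ as the germ at $(g,0)$ of the projection
\[
X=\{(h,y)\in V^q\times\C^3\mid h(y)=0\}\longrightarrow Y=V^q .
\]
In suitable coordinates it is the unfolding $(v,y)\mapsto(v,g(y)+v(y))$, where $v$ runs over the elements of $V^q$ without constant term. So $X$ is smooth, $\dim Y-\dim X=\ell$, and $f$ has corank three. By \eqref{eqV}, the vectors $v$ and the constants span $\cO_3^q$ modulo $(g_1,g_2,g_3)\cO_3^q$. Hence $f$ is stable, by Mather's criterion \cite{Mather,MN}.

By Proposition \ref{propPoints}, a map $T\to K_r$ is a map $h\colon T\to V^q$ together with a cluster on $T\times\C^3$ which lies on $V(h)$.

\subsection*{The point}
By Lemma \ref{lemTransform}, the cluster $z'$ lies on $V(g)$, and the last residual space $F\subseteq N$ of $V(g)$ has ideal
\[
\cI_F=\cI_C(-G'),\qquad G'=G-D=\textstyle\sum(m_i-1)E_i .
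\]
Let $u$ be a point on exactly one irreducible component of $\beta^{-1}(0)$. There are coordinates $(\lambda,a_1,a_2)$ centered at $u$, with $\lambda=0$ defining that component, in which one of the following holds:
\begin{itemize}
\item[(I)] $u\notin C$ and $\cI_F=(\lambda^e)$;
\item[(II)] $C=V(\lambda,a_1)$ and $\cI_F=(\lambda^e,\lambda^{e-1}a_1)$.
\end{itemize}
In both cases we call $V(a_1,a_2,\lambda^e)\subseteq F$ a \emph{test subspace} at $u$.

We claim that any nonzero coherent ideal $\cJ\subseteq\cO_F$ has nonzero restriction to test subspaces at infinitely many points. Suppose first that its image in $\cO_{G'}$ is nonzero. As $G'$ has no embedded components, $\cJ$ has a nonzero local section $\sum_{i<e}k_i(a_1,a_2)\lambda^i$ near some point of type (I). Otherwise $\cJ$ is contained in the invertible $\cO_C$-module $\cO_C(-G')$, and it has a nonzero local section $\lambda^{e-1}k(a_2)$ near some point of type (II). In both cases, general nearby points of the same type will do.

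Let $\cR$ be the kernel of $g\colon\cO(D)^{\oplus q}\to\cO_N$; the cokernel is $\cO_F$. Since $F$ is compact, $\Hom(\cR,\cO_F)$ has finite dimension. Applying the claim repeatedly to images of homomorphisms, we find a finite disjoint union $\Gamma$ of test subspaces such that
\begin{equation}\label{eqInj}
\Hom(\cR,\cO_F)\to\Hom(\cR,\cO_\Gamma)\quad\text{is injective.}
\end{equation}
We may add to $\Gamma$ any number of reduced points of type (I), so $r=s+\operatorname{length}\Gamma$ can be any large integer. We let $z\in K_r$ consist of $g$ and of the cluster $z'$ followed by the chains of the components of $\Gamma$.

\begin{proof}[Proof of Theorem \ref{thmMurphy}]
Let $T=\Spec R$ be a fat point. By Lemmas \ref{lemTransform} and \ref{lemChain}, a map $T\to(K_r,z)$ consists of:
\begin{itemize}
\item a deformation $z'_T$ of $z'$, which gives $N_T$ and divisors $E_{i,T}$, and hence $D_T$, $G_T$ and $G'_T$;
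\item a deformation $h\in R\otimes V^q$ of $g$ whose components vanish on $D_T$, which gives the zero locus $F_T$ of $h\colon\cO(D_T)^{\oplus q}\to\cO_{N_T}$;
\item deformations of the chains, such that the associated subspace $\Gamma_T$ is contained in $F_T$.
\end{itemize}
The subspace $\Gamma_T$ is flat over $T$. By \eqref{eqInj} and Lemma \ref{lemFlat}, so is $F_T$.

{\bf Step 1:} We show that $\cI_{F_T}=\cI_{C_T}(-G'_T)$, for a flat deformation $C_T$ of $C$. This way of splitting off a divisorial part goes back to Fogarty \cite{Fogarty}.

Away from $C$, the ideal $\cI_{F_T}$ is locally principal, by flatness. At a point of $C$, write $\cI_F=(\delta b_1,\delta b_2)$, where $C=V(b_1,b_2)$ and $G'=V(\delta)$. By flatness, these generators lift to generators $k_1,k_2$ of $\cI_{F_T}$, and the relation between them lifts to $b_{2,T}k_1=b_{1,T}k_2$. The lifts $b_{1,T},b_{2,T}$ form a regular sequence, so $k_i=\delta_Tb_{i,T}$ for a lift $\delta_T$ of $\delta$. The local divisors $V(\delta_T)$ agree with $F_T$ away from $C$, which has codimension two. By Hartogs' theorem they glue to a flat deformation $G''_T$ of $G'$. Thus $\cI_{F_T}=\cI_{C_T}(-G''_T)$, where locally $C_T=V(b_{1,T},b_{2,T})$.

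As $G'$ is effective and exceptional, $H^0(\cO_N(G'))=H^0(\cO_N)$. Also $H^1(\cO_N)=0$. Hence the normal sheaf $\cO_{G'}(G')$ has no nonzero sections, and $G'$ has at most one flat deformation in $N_T$. It follows that $G''_T=G'_T$.

{\bf Step 2:} We show that the pairs $(z'_T,C_T)$ correspond naturally to the maps $T\to H':=(\C^3,0)\times H$.

The factor $(\C^3,0)$ records the first point of $z'_T$, which we translate to the origin. The first blowup is then $T\times N_1$, where $N_1$ is the blowup of $\C^3$ at the origin. The other points of $z'_T$ are sections $P_{i,T}$ of $T\times N_1$. Each component $C_{j,T}$ of $C_T$ embeds in $T\times N_1$, since this is so on the special fiber. Its image $L_{j,T}$ is a flat deformation of $L_j$.

The line bundle of the divisor $\PP^2\subseteq N_1$ has degree $-1$ on $L_j$. By induction on the length of $R$, it has no nonzero sections on $L_{j,T}$. So the section defining $\PP^2$ vanishes on $L_{j,T}$, which is therefore a family of lines in $T\times\PP^2$. If $P_i\in L_j$, then $C_{j,T}\cap E_{i,T}$ is flat of degree one over $T$ and maps to $P_{i,T}$. Hence $P_{i,T}\subseteq L_{j,T}$. Every $P_i$ is on a line, so all $P_{i,T}$ lie in $T\times\PP^2$, and we have a map $T\to H$.

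Conversely, a map $T\to H'$ gives a cluster $z'_T$ and the strict transforms of the lines $L_{j,T}$. The two constructions are mutually inverse, because a lift of $L_{j,T}$ to $N_T$ is determined by its restriction to the complement of the $P_i$.

{\bf Step 3:} We write down the condition $\Gamma_T\subseteq F_T$.

In the family over $H'$, the components of the exceptional divisor and the curves $C_j$ are smooth over $H'$, and the multiplicities of $G'$ are constant. At each point of $\Gamma$, extend $(\lambda,a_1,a_2)$ once and for all to relative coordinates on this family, so that the expressions (I) and (II) hold for $\cI_{C_T}(-G'_T)$. With the notation of Lemma \ref{lemChain}, the condition on a component of $\Gamma$ is
\[
\begin{array}{ll}
\prod_i(\lambda-t_i)=\lambda^e&\text{for a test subspace of type (I),}\\[2pt]
\prod_i(\lambda-t_i)=\lambda^e,\quad\varphi_1(0)=0&\text{for a test subspace of type (II),}\\[2pt]
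t_1^e=0&\text{for an added reduced point.}
\end{array}
\]
In each case the equations in $t$ define a zero-dimensional complete intersection; in the first two they are the elementary symmetric functions. Let $A$ be the product of these spaces. Apart from $\varphi_1(0)$ in type (II), the coefficients of $\varphi$ are free. We have constructed a natural map
\[
\Theta_T\colon\Hom(T,(K_r,z))\to\Hom(T,H'\times A).
\]

{\bf Step 4:} We show that $\Theta$ is formally smooth.

Let $T'=\Spec R/(\epsilon)$, where $0\ne\epsilon\in\m_R$ and $\m_R\epsilon=0$. Suppose given a map $T'\to(K_r,z)$, with polynomials $h'$, and an extension to $T$ of its image under $\Theta$. The extension provides $z'_T$, $C_T$ and the $t_i$. Lift the free coefficients of the $\varphi$ arbitrarily. It remains to lift $h'$. By flatness there is an exact sequence
\[
0\to\cI_C(-G)\xrightarrow{\ \epsilon\ }\cI_{C_T}(-G_T)\to\cI_{C_{T'}}(-G_{T'})\to0 .
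\]
By Step 1 and \eqref{eqVanishing}, each component of $h'$ lifts to a section of the middle term. By Hartogs' theorem the lift is an element of $R\otimes\cO_3$, and it lies in $R\otimes V+\epsilon\cO_3$. By \eqref{eqV}, we can subtract an element of $\epsilon I$ so that it lies in $R\otimes V$. The resulting $h$ generates $\cI_{C_T}(-G_T)$, by Nakayama's lemma. Therefore $h$ vanishes on $D_T$, the ideal of $F_T$ is $\cI_{C_T}(-G'_T)$, and $\Gamma_T\subseteq F_T$ by Step 3. This is the required lift.

It follows that the completed local ring of $K_r$ at $z$ is a power series ring over that of $H'\times A$. Formally isomorphic analytic germs are isomorphic \cite{Artin}, so $(K_r,z)$ is the product of $H\times A$ and a smooth germ. Finally, replace $f$ by $\mathrm{id}_{\C^{c_1}}\times f$. This multiplies $K_r$ by $\C^{c_1}$, and \eqref{eqMnev} completes the proof.
\end{proof}

\begin{cor}
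Fix $\ell\ge0$, and consider the stable germs $(\C^n,0)\to(\C^{n+\ell},0)$ of corank three, for all $n$. Up to a smooth factor, every reduced singularity defined over $\mathbb Q$ occurs on some $(K_r)_{\mathrm{red}}$. The spaces $K_r$ can have embedded components, and at equidimensional points the difference between dimension and depth can be arbitrarily large.
\end{cor}
\begin{proof}
Multiplication by $A$ preserves the reduced structure, the associated components, the dimension and the depth.
\end{proof}

\begin{rem}
We do not know whether the factor $A$ can be omitted, or whether corank two suffices. The proof does apply to $\C^2$ in place of $\C^3$, with $s=1$, $C=\emptyset$, $G=3E_1$ and $g=(y_1^3,y_2^3,0,\dots,0)$. Then $H$ is a point and $A$ is a product of copies of $\Spec\C[t]/(t^2)$. Thus, for every $\ell\ge0$, there is a stable germ of corank two whose $K_r$ has a nowhere reduced component for all large $r$.
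\end{rem}

\appendix
\section{Deferred proofs}\label{appendix}

\begin{proof}[Proof of Lemma \ref{lemAnn}]
It suffices to show that $\Ann\lambda\subseteq(\lambda)$ near a point where $\lambda$ vanishes. Write the source locally as $V(g)\subseteq Y\times\C^m$, with $g$ a tuple of functions, so that the map is the projection to $Y$. By Lemma \ref{lemRes}, $K_2$ has a chart with coordinates $(y,x,\lambda,u)$, where $u=(1,a)$, in which its equations are
\[
g(y,x)=0,\qquad dg(u)+\tfrac{\lambda}{2}\,d^2g(u,u)+\lambda^2(\cdots)=0 .
\]
The derivatives are taken with respect to $x$. On the subspace $K_2^0=V(\lambda)$ we have $g=dg(u)=0$. Therefore
\[
(y,x,u,\epsilon)\longmapsto(y,\ x-\epsilon u,\ 2\epsilon,\ u)
\]
defines a map $K_2^0\times\Spec\C[\epsilon]/(\epsilon^2)\to K_2$. If $k\lambda=0$, then pulling back gives $2\epsilon\,k|_{K_2^0}=0$. Hence $k|_{K_2^0}=0$, that is, $k\in(\lambda)$.
\end{proof}

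\begin{proof}[Proof of Lemma \ref{lemTransform}]
Each $E_i$ is locally defined by one equation, which is not a zero divisor on the special fiber. So $E_i$ is a Cartier divisor, flat over $T$, and it is nonempty. Suppose that $(\sigma_1,\dots,\sigma_{i-1})$ lies on $F_0$. Repeated use of Lemma \ref{lemRes}(3) gives
\[
\cI_{F_0}\cO_{N_s}=\cI_{F_{i-1}}\cO_{N_s}(-E_1-\dots-E_{i-1}).
\]
For $i=s+1$, this proves the last claim and the necessity of the condition. Conversely, if the condition holds and $i\le s$, then the equality shows that $E_i\to N_{i-1}$ factors through $F_{i-1}$. This map is the composite of the faithfully flat map $E_i\to T$ with $\sigma_i$. Hence $\sigma_i\subseteq F_{i-1}$, and we conclude by induction on $i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemChain}]
The first section is $(\lambda,a)=(t_1,c_1)$, with entries in $\m_R$. The second lies in the chart $(\lambda,a')$ of the blowup given by $a=c_1+(\lambda-t_1)a'$, where it is $(t_2,c_2)$, again with entries in $\m_R$. Continuing in this way, the deformations correspond to sequences $(t_i,c_i)$, with $1\le i\le e$. Given the $t_i$, the $c_i$ are equivalent to the polynomial
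\[
\varphi(\lambda)=\sum_{i=1}^ec_i\prod_{k<i}(\lambda-t_k).
\]
By construction, the cluster lies on the curve $\Sigma=V(a-\varphi(\lambda))$, which is smooth over $T$. By Proposition \ref{propZ}, it lies on a subspace $F'$ if and only if it lies on $F'\cap\Sigma$. On $\Sigma$ the blowups are isomorphisms, and the divisor $D$ of Lemma \ref{lemTransform} is $\Gamma_T$. That lemma gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemFlat}]
The space $F_T$ is flat if and only if every germ of a section of $\cR$ lifts to $\cR_T=\ker h$. We use induction on the length of $R$. Let $T'=\Spec R/(\epsilon)$, with $0\ne\epsilon\in\m_R$ and $\m_R\epsilon=0$, so that $F_{T'}$ is flat. Call a germ $\xi_T\in\cE_T$ \emph{admissible} if its restriction to $T'$ belongs to $\cR_{T'}$. Every $\xi\in\cR$ has an admissible lift $\xi_T$, and then $h(\xi_T)=\epsilon k$ for a unique $k\in\cO_N$.

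We check that the class $o(\xi)$ of $k$ in $\cO_F$ does not depend on the lift. The ideal $\cI_{F_{T'}}=\cE_{T'}/\cR_{T'}$ is flat over $T'$, so $\cR_{T'}\cap\m_R\cE_{T'}=\m_R\cR_{T'}$. Hence an admissible lift of $0$ has the form $\sum\mu_i\xi_{i,T}+\epsilon\eta$, with $\mu_i\in\m_R$, the $\xi_{i,T}$ admissible and $\eta\in\cE$. Its image under $h$ is $\epsilon g(\eta)$, and $g(\eta)$ vanishes in $\cO_F$.

We have thus defined $o\in\Hom(\cR,\cO_F)$. Since $\epsilon k$ vanishes on $\Gamma_T$, which is flat over $T$, the function $k$ vanishes on $\Gamma$. By hypothesis, $o=0$. So for each $\xi$ we can write $k=g(\eta)$, and $\xi_T-\epsilon\eta$ is a lift of $\xi$ to $\cR_T$.
\end{proof}

\end{document}
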